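\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremL}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Einstein Finsler three-manifolds]{Complete Einstein Finsler three-manifolds with nonconstant flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional Riemannian Einstein metric has constant sectional curvature. Bao and Robles proved the analogous statement for Randers metrics and left open the case of general Finsler metrics. We show that the general statement is false, even for complete metrics with constant Einstein coefficient. More precisely, we construct smooth, strongly convex, reversible and complete Finsler metrics on $\R^3$ with $\Ric=-2F^2$ whose flag curvature is not constant over any open set. The flag curvature can be made arbitrarily close to $-1$, and the metrics descend to the product of the line with any hyperbolic surface.
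\end{abstract}

\maketitle

\section{Introduction}

A basic feature of Riemannian geometry in dimension three is that the Ricci tensor determines the whole curvature. In particular, the Einstein metrics are exactly the metrics of constant sectional curvature. The proof is linear algebra, and it depends on the curvature being quadratic in the direction. In Finsler geometry the curvature has no such structure, and it is natural to ask whether the conclusion survives.

In this paper a \textit{Finsler metric} $F$ is always regular, that is, it is smooth and strongly convex on all of $TM\setminus 0$. It is called \textit{Einstein} if its Ricci curvature satisfies $\Ric=\lambda F^2$ for a function $\lambda$ on $M$. D. Bao and C. Robles \cite{BR} proved that in dimension at least three the coefficient $\lambda$ of an Einstein Randers metric is constant, and that in dimension three such a metric has constant flag curvature. They left both statements open for general Finsler metrics.

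The first statement, the Schur lemma, was proved for weakly Landsberg metrics by F. F. Villase\~nor \cite{V}. Recently S. Heefer, F. F. Villase\~nor and A. Fuster \cite{HVF} disproved it in general, by means of reversible, real analytic, spherically symmetric metrics on a three-dimensional ball. Within their class, a constant $\lambda$ forces the metric to be a Riemannian space form near the center. The following question therefore remained, and it is recorded as open in \cite{HVF}.

\medskip

\noindent\textit{Does every three-dimensional Finsler metric with $\Ric=\lambda F^2$, where $\lambda$ is constant, have constant flag curvature?}

\medskip

In \cite{RR} the question is reduced to the vanishing of the $\chi$-curvature. X. Cheng and Z. Shen \cite{CS} found Einstein $(\alpha,\beta)$-metrics on $\mathbb S^3$ with nonconstant flag curvature, but these metrics are singular in some directions. The Einstein equation for Finsler metrics with a large symmetry group has also been studied by E. S. Sevim, Z. Shen and S. \"Ulgen \cite{SSU} and by B. Chen, Z. Shen and L. Zhao \cite{CSZ}.

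We answer the question in the negative, with complete examples. In order to state the result, let $(\HH^2,g_{\HH})$ be the hyperbolic plane, and write hyperbolic space as
$$
M=\R\times\HH^2,\qquad g_0=dt^2+\cosh^2t\;g_{\HH}.
$$
We denote by $F_0$ the norm of $g_0$.

\begin{theoremL}\label{main}
For every $\delta\in(0,1)$ there is a reversible Finsler metric $F$ on $M$, invariant under the isometries of $\HH^2$ and under $t\mapsto-t$, with the following properties.
\begin{enumerate}[(a)]
\item\label{ma} $\Ric=-2F^2$.
\item\label{mb} The flag curvature $K$ is not constant over any nonempty open subset of $M$.
\item\label{mc} $(1-\delta)F_0\le F\le(1+\delta)F_0$ and $|K+1|\le\delta\cosh^{-2}t$. In particular, $F$ is complete.
\item\label{md} In every tangent space, $F=F_0$ on an open cone containing $\partial_t$.
\end{enumerate}
\end{theoremL}

By the invariance, we can pass to quotients.

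\begin{corollary}
If $\Sigma$ is a complete hyperbolic surface, then $\R\times\Sigma$ carries a complete reversible Finsler metric with $\Ric=-2F^2$ and nonconstant negative flag curvature.
\end{corollary}

Riemannian Einstein metrics are real analytic in harmonic coordinates, by a theorem of D. DeTurck and J. Kazdan \cite{DK}. Our metrics are not real analytic over any open set, in any coordinates. Indeed, analyticity along the fibers and item \eqref{md} would give $F=F_0$ over that set, contrary to item \eqref{mb}.

Let us describe the proof. The squared momentum $u$ in the direction of $\HH^2$ is constant along geodesics. We write the Einstein equation as an evolution equation in which $u$ plays the role of time. The geodesics with $u<1$ cross the plane $\{t=0\}$, and in this range the equation contains a free function $\beta(u)$, which we regard as a control. The geodesics with $u>1$ turn back before reaching the plane, and the smoothness of $F$ at their turning points leaves no freedom. The main difficulty is at $u=1$, which corresponds to the geodesics contained in the plane or asymptotic to it. We obtain smoothness there by imposing infinitely many conditions on $\beta$, and we meet them one at a time on intervals accumulating at $u=1$. This step is in the spirit of Borel's lemma and of the control method of G. Lebeau and L. Robbiano \cite{LR}. The evolution itself takes place in spaces of holomorphic functions on shrinking discs, as in the abstract Cauchy--Kovalevskaya theorem \cite{N}.

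Our construction does not decide whether the question has a positive answer on closed manifolds, or for complete metrics with $\lambda\ge0$.

\subsection*{Organization}
In Section \ref{comp} we introduce the evolution equation and compute the curvature of the associated metrics. In Section \ref{local} we solve the equation for short times, with estimates that are uniform near $u=1$. In Section \ref{control} we choose the control. In Section \ref{global} we construct a global solution and prove Theorem \ref{main}. The smoothness of the solution at $u=1$ is proved in the Appendix (Section \ref{app}).

\section{Invariant metrics and curvature computations}\label{comp}

In this section we reduce the Einstein equation to a system in two variables. We write a covector on $M$ as $\tau\,dt+P$, with $P\in T^*\HH^2$, and set
$$
u=|P|^2_{g_{\HH}},\qquad \eta=\cosh^{-2}t .
$$
The unit covectors of $F_0$ are given by $\tau^2=1-u\eta$. We look for a metric whose unit covectors are given by
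\begin{equation}\label{cosphere}
\tau^2=D(u,\eta),\qquad D=N(1-u\rho),
\end{equation}
where $N$ and $\rho$ are functions of $(u,\eta)$. This hypersurface will be the envelope of the unit cosphere bundles of the Riemannian metrics $N\,dt^2+\rho^{-1}g_{\HH}$, indexed by $u$.

We always have $\rho_\eta\neq0$, and we write $f_\rho=f_\eta/\rho_\eta$ for the derivative with respect to $\rho$ at fixed $u$. The symbol $\partial_u$ denotes the derivative at fixed $\eta$. We introduce two more unknowns $\kappa$ and $Y$, and the notation
$$
a=1-\rho+\rho\kappa,\qquad b=1-u\rho,\qquad \varphi=Y^{-2}-1,\qquad \psi=\varphi/b,\qquad v=1-u .
$$
The system consists of the linear ordinary differential equation
\begin{equation}\label{Y}
4ab\,Y_{\rho\rho}+(2a_\rho b-6ua)Y_\rho=qY,\qquad q:=\big((1+b)\kappa\big)_\rho,
\end{equation}
and of the evolution equations
\begin{equation}\label{ev}
\left\{\begin{array}{rcl}
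u\,\partial_u\rho&=&\frac12\rho\varphi,\\[4pt]
u\,\partial_u\kappa&=&G:=a\varphi_\rho+\frac12(v-\kappa)\psi .
\end{array}\right.
\end{equation}
We require $\psi$ to be smooth across the zeros of $b$. The function $N$ is then obtained from
\begin{equation}\label{N}
\partial_uN=\tfrac12N\rho\psi .
\end{equation}
All our solutions start from the hyperbolic metric, that is,
\begin{equation}\label{init}
\rho=\eta,\qquad \kappa=0,\qquad Y=N=1\qquad\mbox{for }u\le 1/2 .
\end{equation}
The first equation in \eqref{ev} gives
\begin{equation}\label{comm}
u\,\partial_u\rho_\eta=\tfrac12(\rho\varphi)_\rho\,\rho_\eta,\qquad
u\,\partial_u(f_\rho)=(u\,\partial_uf)_\rho-\tfrac12(\rho\varphi)_\rho f_\rho .
\end{equation}

\begin{lemma}
A solution of \eqref{Y}--\eqref{init} satisfies
\begin{gather}
u\,\partial_ua=a\left(\rho\varphi_\rho+\tfrac12\varphi-\tfrac12\psi\right),\label{aev}\\
\eta^2(1-\eta)\rho_\eta^2=N\rho^2a,\label{lapse}\\
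\partial_uD=-N\rho,\qquad 2u\,\partial_u(N\rho)=N\rho\psi.\label{Du}
\end{gather}
\end{lemma}

\begin{proof}
We have $\rho(\kappa-1)=a-1$ and $\rho(v-\kappa)=b-a$. Hence
$$
u\,\partial_ua=\tfrac12(a-1)\varphi+a\rho\varphi_\rho+\tfrac12(b-a)\psi,
$$
which is \eqref{aev}. Since $u\rho=1-b$, equation \eqref{N} reads $u\,\partial_uN=\frac12(\psi-\varphi)N$. Thus both sides of \eqref{lapse} solve $u\,\partial_uf=(\varphi+\rho\varphi_\rho)f$, and they agree at $u=1/2$. The identities \eqref{Du} follow by direct differentiation.
\end{proof}

Consider the function $H=\frac12(\tau^2-D)$ on $T^*M$. At a point of \eqref{cosphere}, choose orthonormal coordinates in the cotangent plane of $\HH^2$ so that $P=(p,0)$, $p=\sqrt u$. By \eqref{Du}, the derivatives of $H$ along the fiber are
\begin{equation}\label{hess}
dH=(\tau,\,N\rho p,\,0),\qquad \Hess H=\operatorname{diag}\big(1,\;N\rho(1+\psi),\;N\rho\big),
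\end{equation}
and its radial derivative is $\tau^2+uN\rho=N$. In particular, the fibers of \eqref{cosphere} are strongly convex where $N$, $\rho$ and $1+\psi$ are positive.

We recall some standard facts, see \cite[Chapters 5 and 14]{BCS}. Along a unit speed geodesic $\gamma$ of a Finsler metric there are an inner product $g_{\dot\gamma}$, a covariant derivative which preserves it, and a self-adjoint operator $\mathcal R$ on $\dot\gamma^\perp$ such that normal Jacobi fields satisfy $J''+\mathcal RJ=0$. The flag curvatures with pole $\dot\gamma$ are the Rayleigh quotients of $\mathcal R$, and $\Ric(\dot\gamma)$ is its trace. The inverse of $g_{\dot\gamma}$ is the fiber Hessian $g^*$ of $\frac12F^{*2}$, where $F^*$ is the dual norm.

\begin{proposition}\label{curv}
Let $F$ be a Finsler metric on $M$ whose unit covectors are given by \eqref{cosphere}, for a solution of \eqref{Y}--\eqref{init}. At a unit covector with $t\ne0$, $\tau\neq0$ and $u\neq0$, the eigenvalues of $\mathcal R$ are
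\begin{equation}\label{K}
-1+\rho^2(b\kappa)_\rho\qquad\mbox{and}\qquad-1-\rho^2(b\kappa)_\rho .
\end{equation}
In particular, $\Ric=-2F^2$.
\end{proposition}

\begin{proof}
On \eqref{cosphere} we have $dF^*=dH/N$. So the geodesic flow is generated by $N^{-1}$ times the Hamiltonian field of $H$, and $g^*=N^{-1}\Hess H$ on the tangent plane of the unit cosphere, which is the dual of $\dot\gamma^\perp$. The function $u$ is constant along $\gamma$, and $\gamma$ lies in $\R\times\ell$ for a geodesic $\ell$ of $\HH^2$. If $\sigma$ is the arclength of $\ell$, then $\dot t=\tau/N$ and $\dot\sigma=p\rho$. Using $\eta_t^2=4\eta^2(1-\eta)$ and \eqref{lapse} we get $\dot\rho^2=4\rho^2ab$. Therefore, for a function $f$ of $\rho$,
\begin{equation}\label{second}
\ddot f=4\rho^2ab\,f_{\rho\rho}+2(\rho^2ab)_\rho f_\rho .
\end{equation}

The reflection in $\R\times\ell$ is an isometry fixing $\gamma$. It splits $\dot\gamma^\perp$ into an odd and an even line, which are parallel and $\mathcal R$-invariant. Let $K_-$ and $K_+$ be the corresponding eigenvalues. If a Jacobi field in one of these lines has length $f>0$, the eigenvalue is $-\ddot f/f$. We obtain such fields from Killing fields of $\HH^2$.

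There is a parabolic Killing field which is normal to $\ell$ and has $g_{\HH}$-length $e^\sigma$ along it. By \eqref{hess}, its $g_{\dot\gamma}$-length is $e^\sigma j$, where $j=\rho^{-1/2}$. Since $\dot\sigma j^2$ is constant, \eqref{second} gives
$$
-K_-=\ddot j/j+\dot\sigma^2=ab-\rho(ab)_\rho+u\rho^2=1-\rho^2(b\kappa)_\rho ,
$$
where we used $a-\rho a_\rho=1-\rho^2\kappa_\rho$ and $b_\rho=-u$.

Now consider the translation along $\ell$. The even tangent line of the unit cosphere is spanned by $\omega=(-N\rho p,\tau,0)$, and
$$
g^*(\omega,\omega)=N\rho\,\big(u\rho+(1+\psi)b\big)=N\rho\,Y^{-2}.
$$
The normal part of $\partial_\sigma$ is thus a Jacobi field of length $|\tau|\,g^*(\omega,\omega)^{-1/2}=j_1Y$, where $j_1=(b/\rho)^{1/2}$. By \eqref{second},
$$
\ddot j_1=(1-\rho^2\kappa_\rho)j_1,\qquad
\ddot Y+2\dot j_1\dot Y/j_1=\rho^2\big(4abY_{\rho\rho}+(2a_\rho b-6ua)Y_\rho\big).
$$
Hence \eqref{Y} gives $-K_+=1-\rho^2\kappa_\rho+\rho^2q=1+\rho^2(b\kappa)_\rho$. This proves \eqref{K}. The covectors considered are dense, so $\Ric=-2F^2$ everywhere.
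\end{proof}

\section{Local solutions and estimates}\label{local}

In this section we regard \eqref{ev} as an ordinary differential equation for a pair $(\rho,\kappa)$ of holomorphic functions of $\eta$. At time $u$ we work on the disc
$$
\Omega_u=\{\eta\in\mathbb C;\ |\eta|<R(u)\},\qquad
R(u)=\left\{\begin{array}{ll}
5/4, & u\le1/2,\\
1+v/2, & 1/2\le u\le3/2,\\
\min\{3/4,\,6/u\}, & u\ge3/2 .
\end{array}\right.
$$
These discs shrink as $u$ grows. For the hyperbolic metric, the singular points of \eqref{Y} are $\eta=1$ and $\eta=1/u$. The disc $\Omega_u$ contains only the first if $u<1$, and only the second if $u>1$.

For a disc $\Omega$, let $\mathcal A(\Omega)$ be the Banach space of holomorphic functions on $\Omega$ with bounded derivative. If $(\rho,\kappa)$ is close to $(\eta,0)$ in $\mathcal A(\Omega_u)^2$ and $u\neq1$, then $ab$ has exactly one zero $\eta_*$ in $\Omega_u$. It is a regular singular point of \eqref{Y}, with exponents $0,\frac12$ if $u<1$ and $0,-\frac12$ if $u>1$. We let $Y$ be the unique holomorphic solution with
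\begin{equation}\label{norm}
Y(\eta_*)=(1+\beta)^{-1/2}.
\end{equation}
Here the \textit{control} $\beta=\beta(u)$ is a small smooth real function which vanishes outside $(1/2,1)$. For $u>1$ we then have $\varphi(\eta_*)=0$, so that $\psi$ is holomorphic.

We need estimates that are uniform as $u\to1$. For $|v|\le1/2$ we set
$$
\xi=1-\eta,\qquad d=|v|+|\xi|,\qquad \mu=\frac{|\kappa|}{d^2}+\frac{|\kappa_\rho|}{d}.
$$
Fix a small absolute constant $\eps>0$. We say that the data are \textit{admissible} if $|\beta|\le\eps$ and, on $\Omega_u$,
$$
|\rho-\eta|\le\eps d,\qquad|\rho_\eta-1|\le\eps,\qquad\mu\le\eps .
$$
In this section $C$ denotes absolute constants, and $f\asymp g$ means that $C^{-1}g\le f\le Cg$.

\begin{lemma}\label{est}
Let $0<|v|\le1/2$ and let the data be admissible. Then $ab$ has exactly one zero $\eta_*$ in $\Omega_u$, and at every $\eta\in\Omega_u$
\begin{equation}\label{tame}
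\frac{|\varphi|+|G|}{d}+|\varphi_\rho|+|G_\rho|+|\psi|\le C\Big(m+\frac{|\beta|}{d}\Big).
\end{equation}
Here $m$ is the supremum of $\mu$ over the segment $[\eta_*,\eta]$ if $v>0$, and over the union of this segment with the disc $B=\{|\eta'-\eta_*|\le|v|/10\}$ if $v<0$.
\end{lemma}

\begin{proof}
We have $a=\xi+O(\eps d)$, $b=1-u\eta+O(\eps d)$, $a_\eta=-1+O(\eps)$ and $b_\eta=-u+O(\eps)$. If $v>0$, then $|1-u\eta|\ge v/2$ on $\Omega_u$, and the point $1$ is at distance $v/2$ from $\partial\Omega_u$. If $v<0$, then $|\xi|\ge|v|/2$ on $\Omega_u$, and the point $1/u$ is at distance at least $|v|/6$ from $\partial\Omega_u$. By Rouch\'e's theorem and the convexity of the disc,
$$
\begin{array}{llll}
|\eta_*-1|\le C\eps v,&\quad |a|\asymp|\eta-\eta_*|,&\quad|b|\asymp d&\quad\mbox{if }v>0,\\[3pt]
|\eta_*-1/u|\le C\eps|v|,&\quad |b|\asymp|\eta-\eta_*|,&\quad|a|\asymp d&\quad\mbox{if }v<0 .
\end{array}
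$$
In the second case $B\subset\Omega_u$. In both cases $d\le Cd(\eta)$ on $[\eta_*,\eta]$.

If a holomorphic function $f$ solves $4abf_{\rho\rho}+(2a_\rho b-6ua)f_\rho=h$, then
\begin{equation}\label{volterra}
a^{1/2}b^{3/2}f_\rho=\frac14\int_{\eta_*}^{\eta}a^{-1/2}b^{1/2}h\,d\rho ,
\end{equation}
with branches chosen continuously along the segment. The comparisons above give, for either sign of $v$,
\begin{equation}\label{hardy}
|f_\rho(\eta)|\le C\sup_{[\eta_*,\eta]}|h|/d .
\end{equation}
We apply this to $f=Y$ and $h=qY$, noting that $|q|\le C\mu d$. Since $\mu\le\eps$, we first get $|Y-1|\le C\eps$, and then
$$
|Y_\rho|\le Cm,\qquad|Y-1|\le C(md+|\beta|).
$$
The same bounds hold for $\varphi_\rho$ and $\varphi$, and \eqref{Y} gives $|ab\,\varphi_{\rho\rho}|\le Cmd$. Thus, wherever $|b|\asymp d$,
$$
|a\varphi_{\rho\rho}|+|\psi|+d|\psi_\rho|\le C(m+|\beta|/d).
$$
This covers all of $\Omega_u$ if $v>0$, and the complement of the interior of $B$ if $v<0$. On $B$ we have $d\asymp|v|$, and the same bound follows from the maximum principle. The definition of $G$ now gives \eqref{tame}.
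\end{proof}

\begin{remark}\label{picard}
The function $Y$ can be obtained from \eqref{volterra} by successive approximations. So its values depend holomorphically on $(\rho,\kappa,\beta)$, and also on $u$ when $u$ varies slightly and the disc is kept fixed. By \eqref{tame}, the right-hand side of \eqref{ev} is bounded in $\mathcal A(\Omega_u)^2$. It is therefore a holomorphic map into this space.

Consequently, data which are admissible with $\eps/2$ in place of $\eps$ can be evolved for a time that is bounded below, locally uniformly in $u\ne1$. After each such step we restrict the solution to the smaller disc. The solution is smooth in $u$, and it is real for real $\eta$ if the data are.

The same argument, with $d$ replaced by $1$, applies to pairs near $(\eta,0)$ on any fixed disc which contains $1/u$ and whose closure does not contain $1$.
\end{remark}

For a solution starting from \eqref{init}, equation \eqref{aev} shows that $\eta_*=1$ as long as $u<1$. Let
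$$
m(v,r)=\sup\{\mu(u,\eta);\ \eta\in\Omega_u,\ |\xi|\le r\}.
$$

\begin{corollary}\label{diffineq}
There is an absolute constant $\Lambda\ge1$ with the following property. Consider an admissible solution, with $\eta_*=1$ if $v>0$. Let $r=|\xi|$ if $v>0$, and $r=\max\{|\xi|,2|v|\}$ if $v<0$. Then
\begin{equation}\label{growth}
\max\Big\{|\psi|,\ \frac{|\partial_u\rho|}{d},\ |\partial_u\rho_\eta|,\ d\,|\partial_u\mu|\Big\}\le\Lambda\Big(m(v,r)+\frac{|\beta|}{d}\Big),
\end{equation}
where $\partial_u\mu$ is understood almost everywhere.
\end{corollary}

\begin{proof}
Combine \eqref{tame} with \eqref{ev}, \eqref{comm} and $|\partial_ud|=1$.
\end{proof}

We close this section with the linearized equation, which can be solved explicitly.

\begin{lemma}\label{linear}
For fixed $\rho$, the linearization of $G$ at $\kappa=0$, $\beta=0$ is
\begin{equation}\label{lin}
G_1=\frac{c-(1+b)\kappa}{2b},
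\end{equation}
where $c=(1+v)\kappa|_{\rho=1}+v\beta$ if $u<1$, and $c=\kappa|_{\rho=1/u}$ if $u>1$.
\end{lemma}

\begin{proof}
Let $y$ be the linearization of $Y$. Since $v=b-u(1-\rho)$, the linearization of \eqref{Y} can be written as
$$
\big(4(1-\rho)b\,y_\rho+2vy\big)_\rho=\big((1+b)\kappa\big)_\rho .
$$
The linearization of $\varphi$ is $-2y$, so the expression differentiated on the left is $-2bG_1$. This gives \eqref{lin} for some $c$ independent of $\rho$. We find $c$ by evaluating at the singular point, where $y=-\beta/2$.
\end{proof}

\section{Choice of the control}\label{control}

In this section we study the Taylor coefficients of $\kappa$ at $\eta=1$, for $u<1$. Set
$$
X_i=(\partial_\rho^i\kappa)|_{\eta=1},\qquad x_i=v^{i-1}X_i,\qquad T=-\log v .
$$
Since $a=0$ at $\eta=1$, the value of $\rho$ there is $1/(1-X_0)$.

\begin{lemma}\label{jets}
For every $k\ge1$, the vector $x=(x_0,\dots,x_k)$ satisfies a closed system
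\begin{equation}\label{jetsys}
dx/dT=f_k(v,x,\beta),\qquad f_k(v,0,0)=0,
\end{equation}
where $f_k$ is real analytic for $v\in[0,1/2]$ and $(x_0,x_1,\beta)$ in a fixed neighborhood of the origin. Moreover, the following holds.
\begin{enumerate}[(a)]
\item\label{ja} For $k\ge2$, the equation for $x_k$ is affine in $x_k$.
\item\label{jb} If $k\geq2$ and $\beta,x_0,\dots,x_k$ vanish on an interval, then $X_{k+1}$ is a constant multiple of $\sqrt v/u$ there.
\item\label{jc} There are $r_k,C_k>0$ with the following property. If $e^{-T_0}\le r_k$ and $|x'|,|x''|\le r_k$, then some smooth $\beta$ with support in $(T_0,T_0+1)$ steers \eqref{jetsys} from $x(T_0)=x'$ to $x(T_0+1)=x''$, and on this interval
$$
\sum_{i\le k}|\partial_T^i\beta|+\sum_{i\le k}|x_i|\le C_k(|x'|+|x''|).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate \eqref{Y} $i-1$ times with respect to $\rho$ and evaluate at $\eta=1$. The coefficient of $\partial_\rho^iY$ is $(4i-2)a_\rho b\ne0$, and the other terms contain only lower derivatives of $Y$ and $X_0,\dots,X_i$. Hence $\partial_\rho^i\varphi|_{\eta=1}$ is a function of $u,\beta,X_0,\dots,X_i$, which is affine in $X_i$ when $i\ge2$. The same is true of $\partial^i_\rho G|_{\eta=1}$, because the coefficient $a$ of $\partial_\rho^{i+1}\varphi$ vanishes. Together with \eqref{comm}, this gives a closed system and item \eqref{ja}.

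To see that the system is regular at $v=0$, substitute $\rho=1-v\zeta$ and $\kappa=v\hat\kappa$. Then
$$
x_i=(-\partial_\zeta)^i\hat\kappa,\qquad a=v(\zeta+\rho\hat\kappa),\qquad b=v(1+u\zeta),\qquad \partial_T=v\,\partial_u .
$$
All negative powers of $v$ cancel in \eqref{Y}, in $G$ and in the equations for the $x_i$.

Under the hypotheses of item \eqref{jb}, both $\kappa$ and $\varphi$ vanish to order $k+1$ at $\rho=1$. The nonlinear terms then vanish to order at least $2k>k+1$. So $X_{k+1}$ obeys \eqref{lin} with $c=0$, that is, $2uv\,\partial_uX_{k+1}=-(1+v)X_{k+1}$. This proves item \eqref{jb}.

For item \eqref{jc}, observe that the linearization of \eqref{jetsys} at the origin is the equation induced on $k$-jets at $\rho=1$ by
\begin{equation}\label{duhamel}
\partial_u\big(u\,b^{-1/2}\kappa\big)=\tfrac12\,c\,b^{-3/2},\qquad b=v+u(1-\rho).
\end{equation}
The function $c(u)$ can be prescribed arbitrarily, since $\beta$ is recovered afterwards as $(c-(1+v)X_0)/v$. Divide $v$, $1-\rho$, $\kappa$ and $c$ by $v_0=e^{-T_0}$. In the limit $v_0=0$ we obtain the equation
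$$
-\partial_v\big(b^{-1/2}\kappa\big)=\tfrac12\,c\,b^{-3/2},\qquad b=v+(1-\rho),\qquad e^{-1}\le v\le1 .
$$
The Taylor coefficients of $b^{-3/2}$ at $\rho=1$ are nonzero multiples of the linearly independent functions $v^{-3/2-i}$. Hence the linearized limit system can be steered from zero to every $k$-jet. By density, this can be done with controls $\beta$ in a fixed $(k+1)$-dimensional space of smooth functions of $T-T_0$ with support in $(0,1)$.

Now consider the endpoint $x(T_0+1)$ of \eqref{jetsys} as a smooth function of $v_0$, of $x'$ and of a control $\beta$ in this space. It vanishes when $x'=0$ and $\beta=0$, and its derivative in $\beta$ at the origin is invertible. The implicit function theorem gives item \eqref{jc}.
\end{proof}

The systems \eqref{jetsys} make sense whether or not a solution of \eqref{ev} is known to exist. Given a control, let $x_i$ be their solutions with zero initial value at $u=1/2$. By item \eqref{ja}, all of them exist as long as $x_0$, $x_1$ and $\beta$ stay small. Regarding these as functions of $v$, we define
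$$
h_k(v)=\sup_{0<v'\le v}\ \frac1{v'}\Big(|\beta|+\sum_{i\le k}|x_i|\Big)(v').
$$

\begin{proposition}\label{borel}
Given an integer $k_0\ge1$ and a sufficiently small $\delta_0>0$, there is a control $\beta$, vanishing to infinite order at $u=1$, with the following properties.
\begin{enumerate}[(a)]
\item $h_{k_0}(v)\le\delta_0v^{k_0}$ for $0<v\le1/2$.
\item $h_k(v)=O(v^j)$ as $v\to0$, for all $k$ and $j$.
\item\label{nontrivial} At some time $u_1<1$ we have $X_0=0$, but not all the $X_i$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k_1=k_0+1$. By item \eqref{jc} of Lemma \ref{jets}, on a first interval we can steer $(x_0,\dots,x_{k_1+1})$ from zero to a point $(0,\dots,0,x'')$ with $x''\neq0$. We take $x''$ so small that $|\beta|+\sum_{i\le k_1+1}|x_i|\le\delta_0v^{k_1}$ on this interval. Its endpoint is the time $u_1$.

Suppose that $\beta$ has been defined up to a time at which $x_0=\dots=x_k=0$, where $k\ge k_1$. Continue with $\beta=0$. Then $x_0,\dots,x_k$ remain zero, and item \eqref{jb} of Lemma \ref{jets} gives $x_{k+1}=O(v^{k+1/2})$. After waiting long enough, and at least one unit of the time $T$, we can therefore steer $(x_0,\dots,x_{k+1})$ to zero on a unit interval on which
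$$
\sum_{i\le k+1}|\partial_T^i\beta|+\sum_{i\le k+1}|x_i|\le\delta_0v^k .
$$
This defines $\beta$ by induction. Each $x_i$ eventually vanishes outside the control intervals, and for $i\le k_1$ it does so from the start. All the assertions now follow from the last inequality.
\end{proof}

\section{The global solution and proof of Theorem \ref{main}}\label{global}

In this section we solve \eqref{ev} for all times, in three stages, and then construct the metric.

\subsection{The geodesics that cross the plane}

The first step transfers the vanishing of the Taylor coefficients to the solution itself.

\begin{proposition}\label{stage1}
Given an integer $n\ge1$ and $\eps_0>0$, there is a control as in Proposition \ref{borel} for which the solution of \eqref{ev} and \eqref{init} exists for all $u<1$. For $1/2\le u<1$ it satisfies, on $\Omega_u$,
$$
|\rho-\eta|\le\eps_0d,\qquad|\rho_\eta-1|\le\eps_0,\qquad|\psi|\le\eps_0,\qquad\mu\le\eps_0d^{\,n},
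$$
and $\mu=O(d^{\,j})$ for every $j$.
\end{proposition}

\begin{proof}
We choose $k_0$ large depending on $n$, then a small $\eps_1>0$, and finally $\delta_0\le\eps_1$. In this proof we write $\mu=\mu(v,\eta)$.

Suppose that the solution exists and is admissible up to some time, with $\mu\le\eps_1$. Its Taylor coefficients are then those of Section \ref{control}. Since $|\beta|\le\eps_1v$, estimate \eqref{growth} gives $|\psi|+|\rho_\eta-1|\le C\eps_1$. At $\eta=1$ we have $|\rho-1|\le2|X_0|\le2\eps_1v^2$, so also $|\rho-\eta|\le C\eps_1d$. By Remark \ref{picard}, the solution exists for all $u<1$ if we can improve the assumed bound to $\mu\le\eps_1/2$.

Since $d\ge v$, estimate \eqref{growth} and Gronwall's inequality give, for $v\le v_1\le1/2$ and every $r$,
\begin{equation}\label{gronwall}
m(v,r)\le(v_1/v)^\Lambda\big(m(v_1,r)+h_0(v_1)\big).
\end{equation}
With $v_1=1/2$ this yields
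\begin{equation}\label{far}
\mu(v,\eta)\le\delta_0v^{-\Lambda}.
\end{equation}
At time $v_1$, the function $\kappa$ is holomorphic in $\rho$ and bounded by $Cv_1^2$ on the disc of radius $v_1/4$ about $\rho|_{\eta=1}$. Taylor's formula gives
$$
m(v_1,r)\le C_k\big((r/v_1)^k+h_k(v_1)\big)\qquad\mbox{for }r\le v_1/16 .
$$
Taking $r=d$ and $v_1=\sqrt d$ in \eqref{gronwall}, we obtain
\begin{equation}\label{near}
\mu(v,\eta)\le C_kv^{-\Lambda}\big(d^{k/2}+h_k(\sqrt d)\big)\qquad\mbox{if }d\le2^{-8}.
\end{equation}

These bounds degenerate when $v$ is much smaller than $|\xi|$, but then there is little time left for $\mu$ to change. Let $\theta=1/(8\Lambda)$, let $j\ge1$, and put $v_2=\max\{v,\theta|\xi|^j\}$. If $v_2\le1/2$, then \eqref{growth} gives
\begin{equation}\label{freeze}
\mu(v,\eta)\le\mu(v_2,\eta)+\tfrac14\eps_1|\xi|^{j-1}.
\end{equation}
For $d\le2^{-9}$ we have $v_2\ge\theta(d/2)^j$ and $v_2+|\xi|\le2d$. Applying \eqref{near} at $(v_2,\eta)$, we get
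\begin{equation}\label{key}
\mu(v,\eta)\le C_{j,k}\,d^{-j\Lambda}\big(d^{k/2}+h_k(\sqrt{2d})\big)+\tfrac14\eps_1d^{\,j-1}.
\end{equation}

Fix $k_0\ge2(n+2)(\Lambda+1)$. With $j=1$ and $k=k_0$, estimate \eqref{key} gives $\mu\le\eps_1/2$ for $d\le d_0$, where $d_0$ depends only on $k_0$ and $\eps_1$. For $d\ge d_0$ and $j=1$ we have $\theta d_0/2\le v_2\le1/2$. So \eqref{far} and \eqref{freeze} give $\mu\le\eps_1/2$ there too, provided that $\delta_0$ is small. This proves existence.

With $j=n+2$ and $k=k_0$, estimate \eqref{key} gives $\mu\le C_nd^{\,n+1}$, where $C_n$ does not depend on $\eps_1$ or $\delta_0$. Hence $\mu\le\min\{\eps_1,C_nd^{\,n+1}\}\le\eps_0d^{\,n}$ if $\eps_1$ is small. Finally, for arbitrary $j$ and large $k$, estimate \eqref{key} and Proposition \ref{borel} give $\mu=O(d^{\,j-1})$.
\end{proof}

The derivatives $\partial_u\rho$ and $\partial_u\kappa$ are bounded. Thus $\rho$ and $\kappa$ converge on $\Omega_1$ as $u\to1$, and the limits obey the same bounds.

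\subsection{The geodesics that turn back}

From now on we fix an integer $n\ge2e^2\Lambda$ and take $\eps_0$ small.

\begin{proposition}\label{stage2}
The pair $(\rho,\kappa)$ extends continuously to a solution for $1<u\le3/2$. In this range it satisfies, on $\Omega_u$,
$$
|\rho-\eta|/d+|\rho_\eta-1|+|\psi|+\mu\le C\eps_0,
$$
and $\mu=O(d^{\,j})$ for every $j$.
\end{proposition}

\begin{proof}
At $u=1$ we have $\mu\le M_j|\xi|^j$ for every $j$, with $M_n=\eps_0$. Use these values of $(\rho,\kappa)$ as initial data at a time $1+\nu$, where $\nu>0$ is small. Consider a compact interval starting at $1+\nu$ on which the resulting solution is admissible. For $j\ge n$, let $S_j$ be the least constant such that
$$
\mu\le S_j(|\xi|+j|v|)^j
$$
on this interval. It is finite because $|v|\ge\nu$. We have
$$
\big(|\xi|+(j+2)|v|\big)^j\le e^2(|\xi|+j|v|)^j\qquad\mbox{and}\qquad|\xi|+j|v|\le jd .
$$
Therefore \eqref{growth} gives
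$$
\partial_u\mu\le e^2\Lambda jS_j(|\xi|+j|v|)^{j-1}=\frac{e^2\Lambda}{j}\,S_j\,\partial_u(|\xi|+j|v|)^j .
$$
Integrating, we find $S_j\le M_j+S_j/2$, that is, $S_j\le2M_j$.

The case $j=n$ gives $\mu\le C\eps_0$, and \eqref{growth} then gives the bounds on $\rho$ and $\psi$. By Remark \ref{picard}, the solution exists up to $u=3/2$. All the bounds, including those on $\partial_u\rho$ and $\partial_u\kappa$, are independent of $\nu$. By the theorems of Montel and Arzel\`a--Ascoli, a subsequence converges locally uniformly as $\nu\to0$. The limit has the same bounds and the prescribed values at $u=1$. It solves \eqref{ev}, as one sees by restricting to slightly smaller discs, where the convergence holds in $\mathcal A$.
\end{proof}

\begin{proposition}\label{stage3}
The solution exists for all $u\ge3/2$. In this range it satisfies, on $\Omega_u$,
$$
|\rho_\eta-1|+|\psi|+|\kappa|+|\kappa_\rho|/u\le C\eps_0 .
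$$
\end{proposition}

\begin{proof}
For $3/2\le u\le8$ the disc is fixed and $(\eta,0)$ is a solution. The assertion follows there from the Lipschitz dependence on initial data.

For $u\ge8$ we put $z=u\rho$ and $w=\kappa/u$, and regard them as functions of $u\eta$ on the disc of radius $6$. Then $a=1-z/u+zw$, $b=1-z$, and
$$
4abY_{zz}+(2a_zb-6a)Y_z=\big((1+b)w\big)_zY,\qquad G/u=a\varphi_z+\tfrac12(1/u-1-w)\psi .
$$
These equations are regular in the parameter $1/u\in[0,1/8]$. So Remark \ref{picard} applies uniformly, as long as $|\rho_\eta-1|$ and
$$
E(u)=\sup_{\Omega_u}\max\{|w|,|w_z|\}
$$
are smaller than an absolute constant. Under this assumption $\varphi$, $\varphi_z$ and $\psi$ are $O(E)$. By Lemma \ref{linear},
$$
G/u=-\tfrac12w+\tfrac12Q+O(E^2),\qquad Q=\frac{w-w|_{z=1}}{z-1},
$$
where the $z$-derivative of the error is also $O(E^2)$. Using \eqref{comm}, we obtain
$$
u\,\partial_uw=-\tfrac32w+\tfrac12Q+O(E^2),\qquad u\,\partial_uw_z=-\tfrac52w_z+\tfrac12Q_z+O(E^2).
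$$

By \eqref{ev}, $\rho$ vanishes at $\eta=0$, so $|z-1|\ge4$ near $\partial\Omega_u$. Since $Q_z=(w_z-Q)/(z-1)$, the maximum principle gives $|Q|,|Q_z|\le E/2$. Thus both $f=w$ and $f=w_z$ satisfy $u\,\partial_u|f|\le-\frac32|f|+\frac12E$. It follows that
$$
u^{3/2}E(u)\le8^{3/2}E(8)+\frac12\int_8^us^{1/2}E(s)\,ds ,
$$
and hence $E(u)\le8E(8)/u$. By \eqref{comm}, $\partial_u\rho_\eta=O(E/u)$, which is integrable. The smallness assumption therefore persists for all times, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We now have a solution on
$$
\mathcal D=\{(u,\eta);\ u\ge0,\ \eta\in\Omega_u\}.
$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{smooth}
The solution is smooth on $\mathcal D$. Moreover, for real $\eta$, every derivative of $\psi$ is $O(d^{\,j})$ for every $j$, as $(v,\xi)\to0$ within any closed cone contained in $\{\xi+v/2>0\}\cup\{0\}$.
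\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ be real and define $N$ by \eqref{N}. The three propositions above show that, on $\mathcal D$,
\begin{equation}\label{close}
\rho_\eta,\quad \frac\rho\eta,\quad\frac a{1-\eta},\quad N,\quad 1+\psi\qquad\mbox{are all equal to }1+O(\eps_0).
\end{equation}
Indeed, for $\rho/\eta$ we use that $\rho=0$ at $\eta=0$. For $a/(1-\eta)$ we use that $a=0$ at $\eta=1$ if $u<1$, that $d\le3|\xi|$ if $1\le u\le3/2$, and that $|\xi|\ge1/4$ if $u\ge3/2$. The estimate for $N$ then follows from \eqref{lapse}.

For $0<\eta<1$, the function $D(\cdot,\eta)$ equals $1$ at $u=0$ and is strictly decreasing, by \eqref{Du}. It becomes negative before $(u,\eta)$ leaves $\mathcal D$, because for $u>1$ we have $b<0$ near $\eta=R(u)$. Let $u_0(\eta)$ be its zero. For $\eta=1$, the function $D$ decreases to zero as $u\to1$, and we put $u_0(1)=1$. The set
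$$
\mathcal S=\{(u,\eta);\ 0<\eta\le1,\ 0\le u\le u_0(\eta)\}
$$
is contained in $\mathcal D$, except for the point $(1,1)$.

We claim that $D|_{\mathcal S}$ extends smoothly to a neighborhood of that point. For $|v|\le1/2$, the estimate on $\eta_*$ in the proof of Lemma \ref{est} shows that $\mathcal S$ lies in the cone
$$
\mathcal C=\{\xi\ge0,\ \xi\ge-3v/5\}.
$$
Let $\chi(v,\xi)$ be a smooth cutoff function on $\R^2\setminus0$, homogeneous of degree zero, which equals $1$ near $\mathcal C$ and is supported in $\{\xi+v/2>0\}$. By Lemma \ref{smooth}, the function $\chi\psi$, extended by zero, is smooth for $u<5/4$ and $|\xi|<1/4$. Solve the ordinary differential equations
$$
u\,\partial_u\rho=\tfrac12\rho(1-u\rho)\chi\psi,\qquad\partial_uN=\tfrac12N\rho\chi\psi,
$$
with initial data \eqref{init}. Their solutions are smooth near $(1,1)$ and agree with the original ones on $\mathcal S$. They satisfy \eqref{Du} with $\chi\psi$ in place of $\psi$. This proves the claim.

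By \eqref{hess} and \eqref{close}, the equation $\tau^2=D(u,\eta)$, with $(u,\eta)\in\mathcal S$, defines a smooth hypersurface of $T^*M$. Its fibers are compact, strongly convex and symmetric about the origin. It is therefore the unit cosphere bundle of a reversible Finsler metric $F$, which has the stated symmetries.

Item \eqref{ma} follows from Proposition \ref{curv}, and item \eqref{md} from \eqref{init}. The unit covectors satisfy $\tau^2/N+u\rho=1$, so \eqref{close} gives the first part of item \eqref{mc} if $\eps_0$ is small. On $\mathcal S$ we have $0\le b\le1$ and $u\rho\le1$. Hence the three propositions give
$$
\rho^2|(b\kappa)_\rho|\le C\eps_0\,u\rho^2\le C\eps_0\,\eta .
$$
By \eqref{K} and continuity, this is the second part of item \eqref{mc}.

Finally, let $u_1<1$ be as in item \eqref{nontrivial} of Proposition \ref{borel}. At time $u_1$ the holomorphic function $b\kappa$ vanishes at $\eta=1$, but not identically. So $(b\kappa)_\rho$ has only isolated zeros. Every point of $M$ has unit covectors with $u=u_1$ and $\tau\ne0$, and the two eigenvalues \eqref{K} are different at these covectors for a dense set of values of $t$. This proves item \eqref{mb}.
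\end{proof}

\section{Appendix}\label{app}

Here we prove the regularity at $u=1$ that was used in the last section.

\begin{proof}[Proof of Lemma \ref{smooth}]
The solution is smooth for $u\ne1$, by Remark \ref{picard}. For $0<|v|\le1/4$ and small $c>0$, consider the convex set
$$
\Omega_u^c=\{\eta\in\Omega_u;\ R(u)-|\eta|>cd\}.
$$
It contains $\eta_*$, and for $v<0$ it contains the disc $B$ of Lemma \ref{est}. Let $f(u,\eta)$ be holomorphic in $\eta\in\Omega_u$. We call $f$ \textit{moderate} if for each $c$ there is $j$ with $f=O(d^{-j})$ on $\Omega_u^c$, and \textit{flat} if $f=O(d^{\,j})$ on $\Omega_u^c$ for all $c$ and $j$. In both cases the bounds are required to be uniform in $u$.

By Cauchy's estimates, both classes are stable under $\partial_\eta$. The product of a moderate and a flat function is flat. If $f$ is holomorphic and $bf$ is flat, then $f$ is flat, by the maximum principle on $B$.

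We prove by induction on $k$ that $\partial_u^k\rho$ is moderate and that $\partial_u^k\kappa$, $\partial_u^k(Y-1)$ and $\partial_u^k\psi$ are flat. For $k=0$, the assertions on $\rho$ and $\kappa$ are contained in Propositions \ref{stage1} and \ref{stage2}. For $k\ge1$ they follow from \eqref{ev} and the induction hypothesis.

Now let $f=\partial_u^k(Y-1)$. Differentiating \eqref{Y} $k$ times in $u$, we get
\begin{equation}\label{diffY}
4ab\,f_{\rho\rho}+(2a_\rho b-6ua)f_\rho=qf+h,
\end{equation}
where $h$ is flat. Next we differentiate \eqref{norm} $k$ times. For $u<1$ we have $\eta_*=1$. For $u>1$ the relation $u\rho(u,\eta_*)=1$ shows that the first $k$ derivatives of $\eta_*$ grow at most like a power of $1/|v|$. Since $\beta$ vanishes to infinite order at $u=1$, we conclude that $f(u,\eta_*)=O(|v|^j)$ for every $j$. Applying \eqref{hardy} to \eqref{diffY} and absorbing the term $qf$, we find
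$$
\sup_{[\eta_*,\eta]}|f|\le2|f(u,\eta_*)|+C\sup_{[\eta_*,\eta]}|h|/d .
$$
Thus $f$ is flat. Differentiating $b\psi=Y^{-2}-1$, we see that $\partial_u^k\psi$ is flat as well. This completes the induction.

In particular, all derivatives of the solution have one-sided limits at $u=1$, locally uniformly in $\eta\in\Omega_1$. It remains to show that the two limits agree, and we again use induction on $k$. For $\partial_u^k\rho$ and $\partial_u^k\kappa$ this follows from continuity if $k=0$, and from \eqref{ev} and the induction hypothesis if $k\ge1$. The difference $f$ of the two limits of $\partial_u^kY$ then solves \eqref{diffY} at $u=1$ with $h=0$, and it vanishes to infinite order as $\eta\to1$ along the real axis. There $a\asymp b\asymp d$, so \eqref{volterra} and \eqref{hardy} hold with $\eta_*=1$. They give $\sup_{[0,1)}|f|\le C\eps\sup_{[0,1)}|f|$. Hence $f=0$ on $[0,1)$, and therefore on $\Omega_1$. Since $b\ne0$ on $\Omega_1$, the limits of $\partial_u^k\psi$ also agree.

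So the solution is smooth on $\mathcal D$. Near the origin, a closed cone as in the statement lies in the sets $\Omega_u^c$ for a fixed $c$. The flatness of the derivatives of $\psi$ gives the last assertion.
\end{proof}

\end{document}
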